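# Shadowing the data: a similarity measure that removes local minima in chaotic models and preserves the Fisher information

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the local minima that appear when a dynamical model is fit to a long time series. We define a similarity measure that compares a simulation with the data only for as long as the simulation has stayed near the data. It requires only the two time series and a tolerance. It equals least squares for nearby series, so it preserves the Fisher Information Metric of every model, including chaotic ones. We prove that, for sufficiently small noise, its critical points are the least squares fit and any spurious critical points already present in the first block of observations. Under identifiability conditions, the admissible noise is independent of the record length for steady states, limit cycles, and uniformly hyperbolic maps. For almost every orbit of a general smooth system, it decreases more slowly than any exponential. For the fully observed FitzHugh-Nagumo and Lorenz systems, the new cost has exactly one critical point in any prescribed bounded region of parameters and initial states.

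## I. INTRODUCTION

Fitting a dynamical model requires a rule for deciding how closely a simulated time series resembles an observed one. Least squares is the usual choice, and it is the maximum likelihood rule for Gaussian noise. For oscillatory and chaotic models, however, the least squares cost becomes rougher as the record grows [1, 2]. Here we ask whether its local minima can be removed without changing the fit or the information that the data carry about it.

Francis and Transtrum [1] approached this problem through the geometry of the model manifold [3]. They sorted sloppy models into three kinds, according to whether the largest eigenvalue of the Fisher Information Metric (FIM) stays bounded, grows polynomially, or grows exponentially with observation time. For the second kind (limit cycles), they built a cost from the analytic signal, which preserves the FIM when a monotonic phase can be defined. For the third kind (chaos), they argued that intrinsic curvature rules out an isometric unwinding. They compared phase space densities instead, which changes the metric. Their evidence that the minima disappear is numerical and concerns cross sections of noise-free costs.

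Other remedies also alter the fitting problem. Multiple shooting enlarges the search space [4, 5], and costs based on invariant measures compare long-time statistics [6]. Nudging couples the model to the data [7, 8]. For the Lorenz system it now comes with rigorous stability and local error estimates, although the cost is reported to be nonconvex [7]. Regression on the equations of motion can be convex [9], but it gives a different estimator. For regularized least squares, uniqueness has been proved on short windows [10]. We know of no earlier cost that keeps the least squares fit and its FIM and is proved to have no spurious minima on long chaotic records.

Our construction draws on three earlier ideas. Pires, Vautard, and Talagrand follow a minimum through a sequence of lengthening windows [11]. Smith *et al.* score parameters by how long model trajectories shadow the observations [12]. Wang, Sankaran, and Perdikaris weight each term of a training loss by a decreasing function of the earlier terms, holding the weights fixed when computing gradients [13]. Our estimates use the linear theory of shadowing [14].

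In this study, we combine these ideas into one smooth cost and determine all of its critical points. We first define a curvature that sets the admissible noise, and bound it for models of all three kinds. We then show that the new cost has no spurious critical points beyond those of a short initial window. Finally, we eliminate those as well for fully observed equations that are affine in their parameters.

## II. MODELS AND DATA

### A. Least squares cost

We group the observations into consecutive blocks $t=0,\dots,T$, with $T\ge1$. Let $y_t(\theta)\in\mathbb R^q$ be the prediction for block $t$, with any weights absorbed. It is a $C^2$ function on an open set $\Theta\subset\mathbb R^p$, with Jacobian $J_t(\theta)$. Omitting the subscript denotes the whole sequence.

The data are $Y_t=y_t(\theta_0)+\xi_t$. The residuals and the least squares cost are

$$r_t(\theta)=y_t(\theta)-Y_t,\qquad C(\theta)=\tfrac12\sum_{t=0}^T|r_t(\theta)|^2. \tag{1}$$

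For a sequence of blocks we write $\|a\|_1=\sum_t|a_t|$, $\|a\|^2=\sum_t|a_t|^2$, and $\|a\|_\infty=\max_t|a_t|$. We measure the noise by

$$\eta=\max\{\|\xi\|_\infty,\ \|\Pi\xi\|\}, \tag{2}$$

where $\Pi$ is the orthogonal projection onto the range of $J(\theta_0)$.

We assume that the first block identifies the parameters:

$$|\theta-\theta_0|\le M\,|y_0(\theta)-y_0(\theta_0)|\qquad(\theta\in\Theta). \tag{3}$$

Throughout, $M$ and $K$ are constants independent of $T$, and $K$ may change from line to line.

### B. Model classes

Our first class consists of models with an asymptotic phase,

$$y_t(\theta)=P(\omega t+\phi,\,c)+R_t(\theta). \tag{4}$$

Here $(\omega,\phi,c)\in\mathbb R^k\times\mathbb R^k\times\mathbb R^l$ is an affine function of $\theta$ in some $C^2$ coordinates near $\theta_0$. The waveform $P$ is $C^2$ and $2\pi$-periodic in each of its first $k$ arguments, and $DP(\psi,c(\theta_0))$ is injective for every $\psi$. The transient $R_t$ and its first two derivatives are bounded by $Me^{-\gamma t}$, with $\gamma>0$.

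An exponentially stable steady state is the case $k=0$, provided the limiting prediction has constant rank in $\theta$. Stable limit cycles are the case $k=1$ (see Appendix A). Larger $k$ allows several frequencies.

Our second class, which includes chaotic models, is

$$x_{t+1}=F(x_t,\alpha),\qquad y_t=h(x_t,\alpha),\qquad\theta=(x_0,\alpha). \tag{5}$$

For a differential equation, $F$ advances the state by one block and $h$ lists the observations in that block. We write $z_t=(x_t,\alpha)$ and mark the true orbit with a star.

We assume that the first and second derivatives of $F$ and $h$ are bounded by $M$ within distance $1/M$ of each $z_t^*$. We also assume $|D_xh(z_t^*)u|\ge|u|/M$ for all $u$, so that each block determines the state locally. This allows partial observation, since a block can contain several samples.

Call block $t$ *informative* if $|Dh(z_t^*)\zeta|\ge|\zeta|/M$ for all $\zeta$, and let $\beta$ be the fraction of informative blocks. Block $0$ is informative by Eq. (3), so $\beta\ge1/(T+1)$.

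Finally, define an operator on sequences $u_0,\dots,u_\tau$ by

$$(\mathcal Lu)_t=u_{t+1}-A_t^*u_t\quad(0\le t<\tau),\qquad A_t^*=D_xF(z_t^*). \tag{6}$$

The *shadowing constant* $L\ge1$ is the smallest number such that, for each $\tau\le T$, $\mathcal L$ has a linear right inverse of norm at most $L$ in both $\|\cdot\|_1$ and $\|\cdot\|_\infty$. It is always finite. Because $u_0$ is free, it can be far smaller than the forward growth of perturbations.

## III. MANIFOLD CURVATURE

The winding frequency of Ref. [1] is the product of a speed and a curvature. For a chaotic model the speed is exponentially large, but the curvature need not be. We therefore measure curvature alone, and only among trajectories that remain near the true one.

Given $\kappa>0$, let $U_\tau$ be the set of $\theta$ with $|y_t(\theta)-y_t(\theta_0)|\le1/\kappa$ for all $t\le\tau$. We call the model *$\kappa$-regular* if $U_0$ is compact, $y_0$ is one-to-one on $U_0$, and the following holds. For every $\tau\le T$ and $\theta,\theta'\in U_\tau$, there is a vector $v\in\mathbb R^p$ such that

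$$\delta=y(\theta')-y(\theta),\qquad e=\delta-J(\theta)v \tag{7}$$

satisfy

$$\max_{t\le\min(\tau+1,T)}|e_t|\le\kappa\max_{t\le\tau}|\delta_t|^2, \tag{8a}$$

$$\|e\|_1\le\kappa\|\delta\|^2\qquad\text{if }\tau=T. \tag{8b}$$

In words, chords depart from tangent planes at most quadratically. This adapts Federer's characterization of reach [15] and the tangential cone condition of inverse problems [16] to initial segments of a time series. The vector $v$ need not equal $\theta'-\theta$, and this freedom is essential for chaos.

**Theorem 1.** *Assume Eq. (3).*

*(a) Models of the form (4) are $K$-regular.*

*(b) Models of the form (5) are $(KL/\beta)$-regular.*

*(c) If the true orbit lies in a uniformly hyperbolic set, or $F$ is uniformly expanding, then $L\le K$.*

*(d) If $F$ is a fixed-time map of a three-dimensional flow and the true orbit lies in a singular hyperbolic attractor, then $L\le KT/\nu^2$. Here $\nu\in(0,1]$ is a lower bound for the speed of the flow at $x_0^*,\dots,x_T^*$.*

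*(e) If $F(\cdot,\alpha^*)$ is a diffeomorphism with a compactly supported invariant probability measure, then $\ln L=o(T)$ for almost every $x_0^*$.*

The proofs are in Appendices A–C, and Table I summarizes the bounds. The classical Lorenz attractor is singular hyperbolic [17, 18].

**TABLE I. Curvature classification.** The admissible noise in Theorem 2 is $1/(120\kappa)$.

| Dynamics | Kind [1] | $\kappa$ |
|---|---|---|
| steady state | first | $O(1)$ |
| limit cycle | second | $O(1)$ |
| uniformly hyperbolic map | third | $O(1/\beta)$ |
| Lorenz-type flow | third | $O(T/(\beta\nu^2))$ |
| almost every orbit of a smooth flow | any | $e^{o(T)}$ |

## IV. ALTERNATIVE METRIC

### A. New cost using shadowing

Fix a tolerance $\varepsilon>0$. With $a_+=\max(a,0)$, define the $C^2$ functions

$$\chi(u)=\left[1-(u-1)_+^3\right]_+^3,\qquad\mu(u)=\frac1{1+(u-1)_+^3}. \tag{9}$$

Both equal $1$ for $u\le1$. The gate $\chi$ is nonincreasing and vanishes exactly when $u\ge2$. The function $\mu$ is positive, with $\mu'<0$ for $u>1$. Put

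$$\chi_t=\chi(|r_t|/\varepsilon),\qquad\mu_t=\mu(|r_t|/\varepsilon),\qquad S_t=\prod_{s<t}\chi_s, \tag{10}$$

with $S_0=1$. Thus $S_t$ records whether the simulation has followed the data before block $t$. The new cost is

$$C^\varepsilon=S_{T+1}\,C+2\varepsilon^2(T+1)(1-S_{T+1})+\varepsilon^2\sum_{t=0}^T(1-S_t\mu_t). \tag{11}$$

The last term is a smooth count of the blocks remaining after the simulation loses the data. The first two terms switch on least squares only when the whole record is being followed.

This cost is $C^2$, nonnegative, symmetric in the two time series, and zero only when they agree. It takes $O(T)$ operations to evaluate, and the simulation can stop at the first block with $|r_t|\ge2\varepsilon$.

### B. Fisher Information Metric

If $\|r\|_\infty\le\varepsilon$, every $\chi_t$ and $\mu_t$ equals $1$, so $C^\varepsilon=C$. In particular, for any $\theta_0$ and data $Y=y(\theta_0)$,

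$$\nabla^2C^\varepsilon(\theta_0)=\sum_tJ_t(\theta_0)^\intercal J_t(\theta_0). \tag{12}$$

This is the FIM of the original measurement, up to normalization. The two costs agree on a whole tube around the data, so they also give the same intrinsic curvature and the same winding frequencies.

### C. Critical points

**Theorem 2.** *Suppose that the model is $\kappa$-regular and*

$$10\eta\le\varepsilon\le\frac1{12\kappa}. \tag{13}$$

*(a) In the region $|r_0|<2\varepsilon$, the cost $C^\varepsilon$ has exactly one critical point $\hat\theta$. It is the global minimizer of $C^\varepsilon$ on $\Theta$.*

*(b) Near $\hat\theta$ we have $C^\varepsilon=C$. The point $\hat\theta$ uniquely minimizes $C$ among all $\theta$ with $\|r(\theta)\|_\infty<2\varepsilon$, and*

$$\|y(\hat\theta)-y(\theta_0)\|\le3\|\Pi\xi\|. \tag{14}$$

*(c) In the region $|r_0|\ge2\varepsilon$, the critical points of $C^\varepsilon$ are exactly those of the first-block cost $|r_0|^2$.*

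*Proof.* First we construct $\hat\theta$. The set $B=\{\theta:\|y(\theta)-y(\theta_0)\|\le\varepsilon/2\}$ is a compact subset of $U_T$. For $\theta\in B$, write $\delta=y(\theta)-y(\theta_0)=J(\theta_0)v+e$ as in Eq. (7). Since $\delta-e$ lies in the range of $\Pi$, Eq. (8b) gives

$$\xi\cdot\delta=\Pi\xi\cdot(\delta-e)+\xi\cdot e\le\|\Pi\xi\|\,\|\delta\|+2\eta\kappa\|\delta\|^2 .$$

Because $2\eta\kappa\le1/6$,

$$C(\theta)-C(\theta_0)=\tfrac12\|\delta\|^2-\xi\cdot\delta\ge\|\delta\|\left(\tfrac13\|\delta\|-\|\Pi\xi\|\right).$$

A minimizer $\hat\theta$ of $C$ on $B$ therefore satisfies Eq. (14) and is interior to $B$. Its residual $\hat r$ obeys

$$J(\hat\theta)^\intercal\hat r=0,\qquad\|\hat r\|_\infty\le4\eta\le0.4\varepsilon. \tag{15}$$

Thus $C^\varepsilon=C$ near $\hat\theta$, and $\hat\theta$ is a critical point of both costs.

Next we find a descent direction at any $\theta\ne\hat\theta$ with $|r_0|<2\varepsilon$. Let $\tau$ be the largest index such that $|r_t|<2\varepsilon$ for all $t\le\tau$. Both $\theta$ and $\hat\theta$ lie in $U_\tau$. Apply Eq. (7) with $\theta'=\hat\theta$, so that now $\delta=\hat r-r$ and

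$$J(\theta)v=\hat r-r-e .$$

For $t\le\tau$ we have $|\delta_t|\le2.4\varepsilon$. For $t\le\min(\tau+1,T)$, Eq. (8a) then gives $|e_t|\le5.76\kappa\varepsilon^2\le0.48\varepsilon$, and so

$$r_t\cdot J_t(\theta)v\le-|r_t|\,(|r_t|-0.88\varepsilon). \tag{16}$$

Each of these residuals that exceeds $\varepsilon$ therefore shrinks along $v$. Writing $\partial_v$ for the directional derivative, we obtain $\partial_v\chi_t\ge0$ and $\partial_v\mu_t\ge0$ in this range of $t$. Moreover, $\partial_v\mu_t>0$ when $|r_t|>\varepsilon$.

Differentiating Eq. (11) gives

$$\partial_vC^\varepsilon=S_{T+1}\partial_vC-\left[2\varepsilon^2(T+1)-C\right]\partial_vS_{T+1}-\varepsilon^2\sum_t\partial_v(S_t\mu_t). \tag{17}$$

Suppose $\tau<T$. Then $\chi_{\tau+1}$ and its gradient vanish, and hence so do $S_t$ and its gradient for all $t\ge\tau+2$. Only the terms $t\le\tau+1$ of the last sum remain, and each has $\partial_v(S_t\mu_t)\ge0$. Since $S_{\tau+1}>0$ and $|r_{\tau+1}|\ge2\varepsilon$,

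$$\partial_vC^\varepsilon\le-\varepsilon^2S_{\tau+1}\,\partial_v\mu_{\tau+1}<0 .$$

Suppose instead that $\tau=T$. Apply Eq. (8b) with base point $\hat\theta$. By Eq. (15), $\hat r$ is orthogonal to the tangent plane there, so $|\hat r\cdot\delta|\le0.4\varepsilon\kappa\|\delta\|^2$. Equation (8b) with base point $\theta$ gives $|r\cdot e|\le2\varepsilon\kappa\|\delta\|^2$. Hence

$$\partial_vC=r\cdot(\delta-e)=-\|\delta\|^2+\hat r\cdot\delta-r\cdot e\le-0.8\|\delta\|^2 .$$

This is negative because $y_0$ is one-to-one on $U_0$. In this case $S_{T+1}>0$ and $C<2\varepsilon^2(T+1)$, so the first term of Eq. (17) is negative and the others are nonpositive. Thus $\theta$ is not critical in either case. When $\tau=T$ we also have

$$C(\theta)-C(\hat\theta)=\tfrac12\|\delta\|^2-\hat r\cdot\delta>0,$$

which completes (b).

Finally, where $|r_0|\ge2\varepsilon$, every $S_t$ with $t\ge1$ vanishes together with its gradient. There

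$$C^\varepsilon=\varepsilon^2(3T+3-\mu_0),\qquad\nabla C^\varepsilon=-\varepsilon^2\nabla\mu_0, \tag{18}$$

which proves (c). These values exceed $C^\varepsilon(\hat\theta)<\varepsilon^2(T+1)$. The minimum over the compact set $|r_0|\le2\varepsilon$ is therefore global and is attained in $|r_0|<2\varepsilon$. It is a critical point, so it is $\hat\theta$. ∎

The value in Eq. (18) is an upper bound for $C^\varepsilon$ everywhere. Each set $|r_0|\le b$ with $b\ge2\varepsilon$ is therefore a sublevel set of $C^\varepsilon$. If it is compact and contains no spurious critical point of the first block, gradient flow converges to $\hat\theta$ from every point in it.

### D. The first block

No measure fixed in advance can remove all local minima for all models, since a model curve may approach the data, recede, and approach again within the first block. The following result excludes this behavior for a large family of differential equations.

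**Proposition.** *Let $\dot x=f_0(x)+f_1(x)\alpha$, with $f_0$ and $f_1$ real analytic, and let $\Theta$ be any bounded open set of $\theta=(x_0,\alpha)$ containing $\theta_0$. Suppose that no vector $a\ne0$ satisfies $f_1(x^*(s))a=0$ for all times $s$. Let a block of duration $w$ contain the full state at the times $jw/m$, $j=0,\dots,m-1$.*

*For every sufficiently large $m$, and then every sufficiently small $w$, Eq. (3) holds and $|r_0|^2$ has no critical point with $|r_0|>3|\xi_0|$.*

The proof is in Appendix D. Since $2\varepsilon>3|\xi_0|$ under Eq. (13), part (c) of Theorem 2 then contributes no critical points.

### E. Results

The doubling map gives an explicit comparison with least squares. Take $x_{t+1}=2x_t$, $h(x)=(\cos x,\sin x)$, and exact data, with $u=\theta-\theta_0\in(-\pi,\pi)$. Then

$$C'(\theta)=\sum_{t=0}^T2^t\sin(2^tu).$$

At $2^Tu=2\pi j\pm\pi/2$, the last term outweighs all the others. Hence $C$ has at least $2^T-1$ local minima.

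On the other hand, $L=\beta=1$, and the first-block cost is critical only at $u=0$. Thus $C^\varepsilon$ has exactly one critical point, for a fixed $\varepsilon$ and every $T$. Both costs have winding frequency $(\sum_t16^t/\sum_t4^t)^{1/2}$, which is of order $2^T$. A high winding frequency therefore does not force a similarity measure to have local minima.

We now turn to the two main examples of Ref. [1]. We write the FitzHugh-Nagumo model with its two time constants independent,

$$\dot V=\alpha_1(V-V^3/3+R),\qquad\dot R=-\alpha_2V+\alpha_3-\alpha_4R,$$

and the Lorenz system as

$$\dot{\mathsf x}=\alpha_1(\mathsf y-\mathsf x),\qquad\dot{\mathsf y}=\alpha_2\mathsf x-\mathsf y-\mathsf{xz},\qquad\dot{\mathsf z}=\mathsf{xy}-\alpha_3\mathsf z .$$

**Corollary.** *Let $\Theta$ be bounded, and choose $m$ and $w$ as in the Proposition. Then $C^\varepsilon$ has exactly one critical point in $\Theta$, the least squares fit $\hat\theta$, in each of the following cases.*

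*(i) The FitzHugh-Nagumo orbit converges to an exponentially attracting cycle, and $10\eta\le\varepsilon\le1/K$.*

*(ii) The Lorenz parameters are $\alpha^*=(10,28,8/3)$, the orbit lies on the attractor and is neither an equilibrium nor on the $\mathsf z$ axis, and $10\eta\le\varepsilon\le\beta\nu^2/(KT)$.*

*Proof.* On a FitzHugh-Nagumo cycle, $\dot V$ is not identically zero. The functions $1,V,R$ are linearly independent there, because the cycle does not lie in a line. The hypothesis of the Proposition thus holds on the cycle and on any orbit converging to it.

By Appendix D, one choice of $m$ and $w$ makes $Dh$ injective all along the cycle. Scaling $\alpha$ rescales time, so the frequency has a nonzero gradient. Appendix A then gives Eq. (4), and Theorem 1(a) applies.

For the Lorenz system, the hypothesis fails only if $\mathsf y-\mathsf x$, $\mathsf x$, or $\mathsf z$ vanishes identically. The equations allow this only at equilibria and on the $\mathsf z$ axis. Theorem 1(b) and (d) therefore apply. In both cases, Theorem 2 and the Proposition complete the proof. ∎

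Suppose the Lorenz orbit is drawn from an invariant measure under which speeds below $u$ have probability $O(u^a)$, with $a>0$. The Borel-Cantelli lemma then allows $\nu\ge T^{-2/a}/K$ almost surely, so the admissible noise decreases only polynomially.

For independent Gaussian errors of variance $\sigma^2$, concentration and a union bound give

$$\eta\le\sigma\left(\sqrt q+\sqrt{2\ln[(T+2)/\pi_0]}\right)$$

with probability at least $1-\pi_0$. Here we used $p\le q$, which follows from Eq. (3). When $\kappa$ is bounded and $\sigma$ is small, records of length exponential in $1/\sigma^2$ are therefore covered. Some restriction is to be expected, since chaotic orbits cannot in general be recovered from arbitrarily long records with Gaussian noise [19].

If the errors are instead independent, centered, of variance $\sigma^2$, and satisfy $|\xi_t|\le\varepsilon/10$, Markov's inequality gives $10\eta\le\varepsilon$ with probability at least $1-100p\sigma^2/\varepsilon^2$, for every $T$. In both cases $\langle\|\Pi\xi\|^2\rangle=p\sigma^2$. The bound in Eq. (14) on the total prediction error thus does not grow with the record.

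## V. CONCLUSION

We have shown that the local minima caused by long observation times can be removed by one similarity measure for sloppy models of all three kinds. It needs no phase and no density estimate, tolerates noise, and keeps both the FIM and the least squares fit. As Francis and Transtrum observed, an isometry cannot remove intrinsic curvature. Our result shows that the minima can be removed while that curvature remains.

The result has limits. The new cost does not turn the model manifold into a hyper-ribbon, and we do not claim that it is the squared distance of an embedding. For chaotic models we fit the initial state along with the parameters. The constants depend on how well single blocks identify the model, so they may be large for very sloppy systems. For chaotic flows, our bound on the admissible noise decreases with $T$.

Any cost that preserves the FIM also inherits its conditioning, and we have not bounded the number of steps an optimizer requires. The descent direction in the proof has controlled length in data space over the blocks being followed. This suggests geometric optimization methods [3] as the natural way to use the new cost.

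## Appendix A: Models with an asymptotic phase

In Appendices A and B, $\rho=1/\kappa$ is the radius defining $U_\tau$, and $\Delta$ denotes the value at $\theta'$ minus the value at $\theta$.

Equation (3) makes $J_0(\theta_0)$ injective and confines $U_0$ to a ball of radius $M\rho$. For $\rho$ below a fixed constant, $U_0$ is therefore compact, and

$$|\Delta\theta|\le K|\delta_0|\qquad(\theta,\theta'\in U_0). \tag{A1}$$

In particular, $y_0$ is one-to-one on $U_0$. It remains to verify Eqs. (8).

### 1. Proof of Theorem 1(a)

We work in the coordinates of Eq. (4) and put $\zeta_t=(\omega t+\phi,c)$, which is affine in $\theta$. By periodicity and injectivity of $DP$, there is $\rho_1>0$ such that

$$|\zeta'-\zeta|\le K|P(\zeta')-P(\zeta)| \tag{A2}$$

whenever $\zeta$ and $\zeta'$ lie within $\rho_1$ of the same point $(\psi,c(\theta_0))$.

Let $\theta\in U_\tau$. By Eq. (3), the quantities $\zeta_0$, $\omega$, and $R_t$ differ from their true values by at most $K\rho$. If $t\le\tau$ and $|\zeta_t-\zeta_t^*|\le\rho_1$, Eq. (A2) improves this bound to $K\rho$, with $K$ independent of $t$. The next step adds at most $|\omega-\omega^*|\le K\rho$. For small $\rho$, induction gives $|\zeta_t-\zeta_t^*|\le\rho_1$ for all $t\le\tau+1$.

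For $\theta,\theta'\in U_\tau$, Eqs. (A1) and (A2) now give

$$|\Delta\zeta_t|\le K\left(|\delta_t|+e^{-\gamma t}|\delta_0|\right)\quad(t\le\tau),\qquad|\Delta\zeta_{\tau+1}|\le|\Delta\zeta_\tau|+K|\delta_0| .$$

Choose $v=\Delta\theta$. Since $\zeta_t$ is affine, Taylor's theorem gives

$$|e_t|\le K|\Delta\zeta_t|^2+Ke^{-\gamma t}|\delta_0|^2 .$$

Taking the maximum proves Eq. (8a), and summing proves Eq. (8b). ∎

### 2. Limit cycles

We recall why limit cycles have the form (4), following the standard construction of asymptotic phase [20]. Let $\dot x=f(x,\alpha)$ and the observation function be smooth. Let $x_0^*$ lie in the basin of an exponentially attracting cycle of angular frequency $\Omega(\alpha)$.

Choose a transverse section on which the return map is a contraction, with coordinates that put its fixed point at the origin for all nearby $\alpha$. Let $q_n(\theta)$ and $s_n(\theta)$ be the position and time of the $n$th crossing near the cycle.

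The $\alpha$ derivatives of the return map are $O(|q|)$. Hence $q_n$ and its first two derivatives obey contracting recursions with exponentially decaying forcing, and they decay exponentially. Summing the return times shows that, for some $C^2$ function $\phi(\theta)$, the difference $s_n-(2\pi n-\phi)/\Omega$ also decays exponentially with two derivatives.

Let $X(\psi,\alpha)$ parametrize the cycle by phase, starting on the section. For $s$ within a period of $s_n$, the state $x(s)$ is the image of $q_n$ after time $s-s_n$. Likewise, $X(\Omega s+\phi,\alpha)$ is the image of the origin after time $s-(2\pi n-\phi)/\Omega$. Differentiating these times produces only powers of $n$, so the two states differ by an exponentially small amount, with two derivatives.

This gives Eq. (4) with $\omega=\Omega w$, $c=\alpha$, and $P(\psi,\alpha)=h(X(\psi,\alpha),\alpha)$. Since $\nabla_{x_0}\phi\cdot f=\Omega\ne0$, the phase can replace one coordinate of $x_0$. If $\nabla\Omega\ne0$, the frequency can replace one coordinate of $\alpha$. In these coordinates $(\omega,\phi,c)$ is affine. Finally, $DP$ is injective whenever $Dh$ is injective along the cycle.

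## Appendix B: General dynamics

We prove Theorem 1(b). By Taylor's theorem and the assumptions on $h$, there is a fixed $\rho_1>0$ with the following property. Any two points within $\rho_1$ of $z_t^*$ satisfy

$$|\Delta x|\le K(|\Delta h|+|\Delta\alpha|), \tag{B1}$$

and they satisfy $|\Delta z|\le K|\Delta h|$ if block $t$ is informative.

Let $\theta\in U_\tau$, so that $|\theta-\theta_0|\le M\rho$. If $t\le\tau$ and $|z_t-z_t^*|\le\rho_1$, Eq. (B1) improves this bound to $K\rho$, with $K$ independent of $t$. One application of $F$ enlarges it by at most a fixed factor. For small $\rho$, induction gives

$$|z_t-z_t^*|\le K\rho\le\rho_1\qquad(t\le\tau'), \tag{B2}$$

where $\tau'=\min(\tau+1,T)$.

Now take $\theta,\theta'\in U_\tau$. Equations (A1) and (B1), followed by one application of $F$, give

$$\max_{t\le\tau'}|\Delta z_t|\le K\max_{t\le\tau}|\delta_t|. \tag{B3}$$

If $\tau=T$, summing over the informative blocks gives $\beta(T+1)|\Delta\alpha|^2\le K\|\delta\|^2$. With Eq. (B1), this yields

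$$\|\Delta z\|^2\le(K/\beta)\|\delta\|^2. \tag{B4}$$

Let $\mathcal L_\theta$ be the operator (6) on $0\le t\le\tau'$, built from $A_t=D_xF(z_t)$. Let $\mathcal G$ be a right inverse of $\mathcal L$ of norm at most $L$. By Eq. (B2), $\mathcal L_\theta\mathcal G=I+E$, where $E$ has norm at most $K\rho L$ in both norms. Choose $\rho$ so that $K\rho L\le1/2$. Then $\mathcal G_\theta=\mathcal G(I+E)^{-1}$ is a right inverse of $\mathcal L_\theta$ of norm at most $2L$.

Expanding $F$ about the orbit of $\theta$ gives

$$\Delta x_{t+1}=A_t\Delta x_t+D_\alpha F(z_t)\Delta\alpha+g_t,\qquad|g_t|\le K|\Delta z_t|^2 .$$

Put $u=\mathcal G_\theta g$. The sequence $\Delta x-u$ solves the sensitivity equation exactly, so

$$\Delta x_t-u_t=\frac{\partial x_t}{\partial\theta}\,v,\qquad v=(\Delta x_0-u_0,\ \Delta\alpha).$$

Expanding $h$ then gives $|e_t|\le K(|u_t|+|\Delta z_t|^2)$. Consequently

$$\max_{t\le\tau'}|e_t|\le KL\max_{t\le\tau'}|\Delta z_t|^2,\qquad\sum_{t\le\tau'}|e_t|\le KL\sum_{t\le\tau'}|\Delta z_t|^2 .$$

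Equations (B3) and (B4) turn these into Eqs. (8), with $\kappa=KL/\beta$. ∎

## Appendix C: Shadowing constants

Let $\Phi(t,s)$ be the linearized dynamics from block $s$ to block $t$ along the true orbit. Given complementary invariant projections $P_t^-$ and $P_t^+$, a solution of $\mathcal Lu=g$ is

$$u_t=\sum_{0\le s<t}\Phi(t,s+1)P_{s+1}^-g_s-\sum_{t\le s<\tau}\Phi(t,s+1)P_{s+1}^+g_s. \tag{C1}$$

Its operator norms in $\|\cdot\|_\infty$ and $\|\cdot\|_1$ are bounded by the largest row sum and the largest column sum of the norms of its coefficients, respectively.

For Theorem 1(c), take the stable and unstable projections, with $P^-=0$ for an expanding map. The coefficients are bounded by $Ke^{-\lambda|t-s|}$ with $\lambda>0$, so $L\le K$.

For Theorem 1(e), we use the tempered form of the multiplicative ergodic theorem [21]. Let $P^-$ and $P^+$ correspond to the nonpositive and positive Lyapunov exponents. For almost every orbit and every $a>0$, there is $K_a$ such that

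$$\|\Phi(t,s)P_s^-\|\le K_ae^{a(t+s)}\quad(t\ge s\ge0),\qquad\|\Phi(t,s)P_s^+\|\le K_ae^{a(t+s)}\quad(0\le t\le s).$$

Hence $L\le K_a(T+1)e^{2aT}$ for every $a>0$, which means $\ln L=o(T)$.

For Theorem 1(d), singular hyperbolicity provides a continuous invariant splitting $E^s\oplus E^{cu}$ over the compact attractor [18]. The line $E^s$ is uniformly contracted. The plane $E^{cu}$ contains the flow direction, and its areas grow by at least $e^{\lambda(t-s)}/K$ between blocks $s$ and $t$. The component of $\mathcal Lu=g$ in $E^s$ is solved forward, with norm at most $K$.

Let $V_t$ be the speed at $x_t^*$, so that $\nu\le V_t\le K$. In an orthonormal basis of $E^{cu}$ whose first vector points along the flow, $A_t^*$ acts as

$$\begin{pmatrix}V_{t+1}/V_t&b_t\\0&d_t\end{pmatrix},\qquad|b_t|\le K .$$

Area expansion gives

$$\prod_{j=s}^{t-1}|d_j|^{-1}\le Ke^{-\lambda(t-s)}\,V_t/V_s\le Ke^{-\lambda(t-s)}/\nu .$$

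Solving the second component backward from zero at $t=\tau$ thus has norm at most $K/\nu$. We then solve the first component forward, treating the term in $b_t$ as forcing. Its coefficients are ratios of speeds, each at most $K/\nu$, so this step has norm at most $KT/\nu$. Composing the two steps gives $L\le KT/\nu^2$. ∎

## Appendix D: Short blocks

We prove the Proposition. Put $\Delta\theta=\theta-\theta_0$ and, for $0\le s\le w\le1$, define

$$\Delta x(s)=x(s;\theta)-x^*(s),\qquad u(s)=\frac{\partial x(s;\theta)}{\partial\theta}\Delta\theta,\qquad\ell(s)=\Delta x(0)+\int_0^sf_1(x^*)\Delta\alpha\,ds' .$$

In this appendix $K$ is also independent of $w$ and $\theta\in\Theta$. For small $w$, all solutions remain in a fixed ball. With $f=f_0+f_1\alpha$,

$$\frac{d}{ds}(\Delta x-\ell)=f(x,\alpha)-f(x^*,\alpha),$$

$$\frac{d}{ds}(u-\ell)=D_xf(x,\alpha)u+[f_1(x)-f_1(x^*)]\Delta\alpha .$$

Since $\Theta$ is bounded, the right sides are at most $K|\Delta x|$ and $K(|u|+|\Delta x|)$. Both differences vanish at $s=0$. Integrating gives, for small $w$,

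$$\sup|\Delta x-\ell|+\sup|u-\ell|\le Kw\sup|\ell|. \tag{D1}$$

By hypothesis, $\Delta\theta\mapsto\ell$ is an injective linear map into analytic functions. There is therefore an $n$ such that the Taylor coefficients $a_0,\dots,a_n$ of $\ell$ at zero satisfy $|\Delta\theta|\le K\max_j|a_j|$. Put $N=\max_j|a_j|w^j$. The Taylor remainder on $[0,w]$ is at most

$$Kw^{n+1}|\Delta\theta|\le KwN .$$

Take $m>n$, and let $\bar\ell$ be the vector of samples of $\ell$. A polynomial of degree at most $n$ in $s/w$ is determined by its $m$ samples. For small $w$, the quantities $N$, $\sup|\ell|$, and $|\bar\ell|$ are therefore comparable, with constants independent of $w$.

Let $\delta_0=y_0(\theta)-y_0(\theta_0)$. Equation (D1) shows that both $\delta_0$ and $J_0(\theta)\Delta\theta$ lie within $Kw|\bar\ell|$ of $\bar\ell$. For small $w$ it follows that

$$|\delta_0|\ge w^n|\Delta\theta|/K,\qquad|J_0(\theta)\Delta\theta-\delta_0|\le\tfrac12|\delta_0| .$$

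The first inequality is Eq. (3). Since $\delta_0=r_0+\xi_0$, the second gives

$$r_0\cdot J_0(\theta)\Delta\theta\ge\tfrac12|r_0|\,(|r_0|-3|\xi_0|),$$

which is positive when $|r_0|>3|\xi_0|$. ∎

Injectivity of $\Delta\theta\mapsto(a_0,\dots,a_n)$ persists under small changes of $x_0^*$. One choice of $m$ and $w$ therefore works for all initial states in a compact set on which the hypothesis holds. Differentiating Eq. (3) shows that $Dh$ is then injective throughout that set.
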